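\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Otilde}{\tilde{O}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\load}{\mathrm{load}}
\newcommand{\level}{\mathsf{level}}
\newcommand{\scale}{\mathsf{scale}}
\newcommand{\node}{\mathsf{node}}
\newcommand{\E}{\mathbb{E}}

\title{Vertex-Failure Distance Oracles and Labeling Schemes\\ without Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex-failure distance oracle for an undirected weighted graph $G$ approximates distances in $G\setminus F$, for any set $F$ of at most $f$ vertices. Long recently used length-constrained vertex expanders to build such an oracle with approximation $O(k^6)$, space $\Otilde(f^2n^{1+1/k})$, update time $\Otilde(f^5n^{1/k})$ and query time $\Otilde(f)$.

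We give a short proof of this theorem, with the approximation improved to $O(k^3)$. The same data structure can be split into labels of $\Otilde(f^3n^{1/k})$ bits, which also recovers and improves Long's distance labeling scheme. The proof consists of one multiplicative-weights loop and one greedy rule for thinning out a family of triples. The only result it uses without proof is the sparse neighborhood cover of Awerbuch and Peleg.
\end{abstract}

\section{Introduction}

A \emph{fault-tolerant distance oracle} stores a graph compactly and estimates distances after up to $f$ of its edges or vertices have been deleted. The benchmark is the failure-free oracle of Thorup and Zwick \cite{TZ05}, which has approximation $2k-1$ and space $O(kn^{1+1/k})$. One would like to tolerate failures with a comparable tradeoff, letting $f$ affect the space and time polynomially and the approximation not at all.

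\paragraph{Edge-Failure Distance Oracles.}
Chechik, Langberg, Peleg and Roditty \cite{CLPR12} achieved space $\Otilde(fkn^{1+1/k})$ with approximation $O(kf)$. Haeupler, Long, Roeyskoe and Saranurak \cite{HLRS26} obtained approximation $O(k^4)$ in space $\Otilde(f^4n^{1+1/k})$ from a nested hierarchy of length-constrained expanders. Parter and Tzalik \cite{PT26} study deterministic oracles with polylogarithmic approximation whose space is sublinear in $f$.

\paragraph{Vertex-Failure Distance Oracles.}
The first oracles for many vertex failures, by Duan, Gu and Ren \cite{DGR21}, need more than quadratic space. Long \cite{Lon26} then reached space $\Otilde(f^2n^{1+1/k})$ with approximation $O(k^6)$. To our knowledge his is the only proof of such a tradeoff. It combines a fault-tolerant spanner, length-constrained vertex-expander decompositions \cite{HLSW25}, expander routing, low-degree Steiner trees, range counting on Euler tours, and a query graph with seven types of links. His labeling scheme needs a second construction. We show that both results follow from one elementary construction.

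\subsection{Our Results}

\begin{theorem}\label{thm:oracle}
Let $G$ be an undirected $n$-vertex graph whose vertex and edge lengths are nonnegative integers bounded by $\poly(n)$. For all $f,k\ge1$, one can build in polynomial time a randomized vertex-failure distance oracle for $G$ with approximation $O(k^3)$, space $\Otilde(f^2n^{1+1/k})$, update time $\Otilde(f^5n^{1/k})$ and query time $\Otilde(f)$.
\end{theorem}

Here an \emph{update} specifies a set $F$ of at most $f$ failed vertices, and a subsequent \emph{query} $(x,y)$ asks for $\dist_{G\setminus F}(x,y)$. As in \cite{Lon26}, each fixed triple $(x,y,F)$ is answered correctly with probability at least $1-n^{-10}$. Our answers are never too small. Theorem~\ref{thm:oracle} is \cite[Theorem 1.1]{Lon26} with $O(k^3)$ in place of $O(k^6)$.

\paragraph{Fault-Tolerant Labeling Schemes.}
In a labeling scheme each vertex receives a label, and the answer must be computed from the labels of $F\cup\{x,y\}$ alone.

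\begin{theorem}\label{thm:label}
For the same graphs and all $f,k\ge1$, one can compute in polynomial time a randomized vertex-failure distance labeling scheme with approximation $O(k^3)$ and labels of $\Otilde(f^3n^{1/k})$ bits.
\end{theorem}

This improves \cite[Theorem 1.2]{Lon26}, which has approximation $O(k^6)$ and label size $f^3n^{1/k}\log^{O(k)}n$. We do not address the deterministic connectivity labels of that paper.

\subsection{Our Techniques}

Our outline is that of \cite{Lon26}, which in turn builds on \cite{DP20,LPS25,HLRS26}. From it we take the vertex levels, the covers of two radii at each level and scale, the shortcuts through failure-free clusters, the query graph whose contracted nodes are paid for once, the decomposition of a shortest path by levels, and the proxy lists. We replace the two parts that carry most of the difficulty.

\paragraph{Multiplicative Weights in Place of Expanders.}
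We obtain all levels from one probability distribution on the vertices, and we choose this distribution so that every vertex lies on few of our stored paths in expectation. This replaces the expander hierarchy, the Steiner trees and the Euler tours. Reducing congestion to weighted length by multiplicative weights is the method of R\"acke \cite{Rac08}. Mixing two length functions in one metric is used for hop-constrained problems in \cite{GHZ21,HHZ21}, and rounding fractional cuts by sampling is used in \cite{HRG22,Lon26}.

\paragraph{Kernels in Place of Denseness Conditions.}
We decide which shortcuts to store by the hitting-set kernel of Fafianie and Kratsch \cite{FK14}. It replaces the spanner, the counting tables, and the various notions of denseness. The two ways in which we apply it correspond to upward and downward denseness in \cite{LPS25,Lon26}.

\section{Overview}

\paragraph{Warm-Up: Routes of Low Load.}
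Suppose that the shortest path we are looking for lies in a cluster of small radius. Fix a \emph{route} from each vertex of the cluster to a center, and suppose that no vertex lies on many routes. Then $F$ destroys few routes. The vertices whose routes survive can be contracted into a single node, and a shortest path pays for this node only once. The remaining vertices are few enough to be handled individually.

\paragraph{General Graphs.}
Such routes need not exist, as a star shows. So we sort the vertices into $k$ levels, give each level its own centers, and bound the load only in expectation. By multiplicative weights, it suffices to bound the load of a vertex drawn from a known distribution $p$. We sample about $n^{1-i/k}$ vertices for level $i$ according to $p$. A path that avoids the levels above $i$ then has $p$-weight at most about $n^{(i+1)/k-1}$. If we add the rescaled weights to the edge lengths before clustering, the level-$i$ routes are nearly this light too. Their number times their weight is $n^{O(1/k)}$, as required.

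\paragraph{Sparsifying the Shortcuts.}
To leave a contracted node, a path follows a route backwards, crosses an edge or a failure-free cluster, and arrives at some vertex $a$. This is a triple of objects, and we store a small kernel of all such triples. A discarded triple always has a stored substitute. Either the substitute also ends at $a$, or it ends at a vertex $a'$ near $a$ whose routes all survive. We take the centers from a coarser cover, so that $a'$ is contracted into the node of $a$'s cluster. A second kernel, stored at $a$, tells $a$ that it too can reach that node.

\section{Preliminaries}

We assume $n\ge2$ and $f\le n$. The notation $\Otilde(\cdot)$ hides a fixed power of $\log n$, independent of $f$ and $k$. The length of a path counts its edges and all its vertices. For vertex weights $p$ and a path $\sigma$, we write $p(\sigma)$ for the total weight of the vertices of $\sigma$.

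\paragraph{Lengths.}
It suffices to treat positive integer edge lengths and no vertex lengths. First, with the edge lengths $\ell'(uv)=2\ell(uv)+\ell(u)+\ell(v)$, the original $x$-$y$ distance equals $(\dist'(x,y)+\ell(x)+\ell(y))/2$, so it is enough to approximate $\dist'$. Second, if the target approximation is an integer $\alpha$, use the lengths $\alpha n\ell'+1$ and turn an answer $d$ into $\lfloor d/(\alpha n)\rfloor$. A simple path has fewer than $n$ edges, so the result lies between $\dist'$ and $\alpha\cdot\dist'$.

\subsection{Sparse Neighborhood Covers}

\begin{theorem}[Awerbuch and Peleg \cite{AP90}]\label{thm:cover}
Given a graph $G$ with at most $n$ vertices and positive edge lengths, a radius $r>0$ and an integer $k\ge1$, one can compute in polynomial time a family of vertex sets, each with a \emph{center}, such that
\begin{itemize}[nosep]
\item the ball of radius $r$ around any vertex is contained in some set;
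\item every vertex of a set $S$ is within distance $2kr$ of its center in $G[S]$;
\item every vertex belongs to at most $\omega=O(kn^{1/k})$ sets.
\end{itemize}
\end{theorem}

\subsection{Kernels}

The next lemma is the rule of \cite{FK14}, in the form that we need.

\begin{lemma}\label{lem:kernel}
Given a family $\mathcal F$ of $3$-element sets and an integer $K\ge1$, one can compute in polynomial time a \emph{kernel} $\mathcal K\subseteq\mathcal F$ and a \emph{core} $Y\subseteq\tau$ for each $\tau\in\mathcal F$, such that:
\begin{enumerate}[label=(\alph*),nosep]
\item $|\mathcal K|\le K^3$, and every element lies in at most $K^2$ members of $\mathcal K$;
\item if $Y$ is a core and $X$ is disjoint from $Y$ with $|X|<K$, then some member of $\mathcal K$ contains $Y$ and is disjoint from $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Greedily choose a maximal $\mathcal K\subseteq\mathcal F$ in which every set $Y$ with $|Y|\le3$ is contained in at most $K^{3-|Y|}$ members. This gives (a). Every $\tau\in\mathcal F$ has a subset $Y$ that is contained in exactly $K^{3-|Y|}$ members: take $Y=\tau$ if $\tau\in\mathcal K$, and use maximality otherwise. Let this $Y$ be the core. If $|Y|=3$, then (b) is witnessed by $Y$ itself. Otherwise each element of $X$ lies in at most $K^{2-|Y|}$ of the $K^{3-|Y|}$ members containing $Y$, so one of these members avoids $X$.
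\end{proof}

\section{Vertex-Failure Approximate Distance Oracles}

We prove the following form of Theorem~\ref{thm:oracle}.

\begin{theorem}\label{thm:main}
Let $G=(V,E)$ have edge lengths $\ell\colon E\to\{1,\dots,W\}$ with $W=\poly(n)$, and let $1\le k\le\lceil\log_2n\rceil$ be an integer. One can build in polynomial time an oracle with space $\Otilde(f^2n^{1+6/k})$, update time $\Otilde(f^5n^{10/k})$ and query time $\Otilde(f)$. Its answer $d$ always satisfies $d\ge\dist_{G\setminus F}(x,y)$. For each fixed $(x,y,F)$, it satisfies $d\le1512k^3\cdot\dist_{G\setminus F}(x,y)$ with probability at least $1-n^{-10}$.
\end{theorem}

\subsection{Building Blocks}

Let $\beta=\lceil n^{1/k}\rceil$ and $L=\lceil20\ln n\rceil$. The \emph{levels} are $0,\dots,k-1$. The \emph{scales} are the powers of two from $1$ to $2nW$, and $\nu=O(\log n)$ is their number.

\subsubsection{The Hierarchy}

Given a probability distribution $p$ on $V$, we build a random \emph{hierarchy} of levels, covers and routes.

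\paragraph{Levels.}
Put $p_i=\beta^{k-1-i}p$ and $A_0=V$. For $0\le i\le k-2$, form $A_{i+1}$ by including each $v\in V$ independently with probability $\min\{1,Lp_i(v)\}$. Let $\level(v)$ be the largest $i$ with $v\in A_i$.

\begin{lemma}\label{lem:levels}
\begin{enumerate}[label=(\alph*),nosep]
\item $\E|A_i|\le L\beta^{k-i}$ for every level $i$.
\item If $\level(v)\le i$, then $p_i(v)\le1$.
\item Fix a simple path $P$. With probability at least $1-kn^{-18}$, for every $i$, every subpath $\sigma$ of $P$ whose vertices all have level at most $i$ satisfies $p_i(\sigma)\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because $n\le\beta^k$ and $p_{i-1}$ has total weight $\beta^{k-i}$. For $i=k-1$, parts (b) and (c) hold because $p_{k-1}=p$. For $i<k-1$, a vertex with $p_i(v)>1$ is always in $A_{i+1}$, and a subpath with $p_i(\sigma)>1$ misses $A_{i+1}$ with probability at most $e^{-L}\le n^{-20}$. There are at most $kn^2$ pairs $(i,\sigma)$.
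\end{proof}

\paragraph{Covers.}
For a level $i$ and a scale $h$, let $G_{i,h}$ be the subgraph of $G$ induced by the vertices of level at most $i$, in which an edge $uv$ has length
\[
\ell(uv)/h+p_i(u)+p_i(v).
\]
These graphs are \emph{monotone}: if $i\le j$ and $h\le H$, then $G_{j,H}$ contains $G_{i,h}$, and no edge is longer in $G_{j,H}$ than in $G_{i,h}$. Apply Theorem~\ref{thm:cover} twice to $G_{i,h}$.
\begin{itemize}
\item With $r=3$ we get the \emph{clusters}, of radius at most $6k$. For each vertex of $G_{i,h}$, fix a \emph{home cluster} containing its ball of radius $3$.
\item With $r=54k$ we get the \emph{hubs}, of radius at most $108k^2$. For each cluster $S$, fix a hub $\hat S$ containing the ball of radius $54k$ around the center of $S$. In particular $S\subseteq\hat S$.
\end{itemize}
These clusters and hubs have level $i$ and scale $h$. Sets from different covers count as different objects. The \emph{terminals} $T(S)$ of a cluster or hub $S$ are its vertices of level exactly $i$.

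Each vertex $v$ also gives a \emph{singleton} $\{v\}$, with level $\level(v)$, scale $0$, and $v$ as its center and only terminal. A singleton is its own hub. A \emph{site} is a cluster or a singleton, so every site $q$ has a hub $\hat q$.

\paragraph{Routes.}
For each hub of level $i$ and scale $h$ and each of its terminals $t$, fix a shortest path in $G_{i,h}$ from $t$ to the center. For a singleton this is the one-vertex path. We call it the \emph{route} from $t$ to that hub, and identify it by the pair (terminal, hub). By the definition of $G_{i,h}$, and by Lemma~\ref{lem:levels}(b) for one-vertex paths, such a route $R$ satisfies
\begin{equation}\label{eq:route}
\ell(R)\le108k^2h\qquad\text{and}\qquad p_i(R)\le108k^2 .
\end{equation}
At most $\mu=1+\nu\omega=\Otilde(n^{1/k})$ routes start at any vertex. Let $\load(v)$ be the number of routes containing $v$.

\subsubsection{Choosing the Distribution}

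\begin{lemma}\label{lem:load}
One can choose a random distribution $p$ in polynomial time so that the hierarchy built from $p$, with fresh randomness, has $\E[\load(v)]=\Otilde(n^{2/k})$ for every vertex $v$.
\end{lemma}
\begin{proof}
First fix any $p$. At most $\mu|A_i|$ routes start at level $i$, and by \eqref{eq:route} each has $p$-weight at most $108k^2\beta^{i+1-k}$. So Lemma~\ref{lem:levels}(a) gives
\[
\E\sum_vp(v)\,\load(v)=\E\sum_{R}p(R)\le\gamma:=108k^3\mu L\beta=\Otilde(n^{2/k}).
\]
Every load is at most $M=n\mu$. Start with weights $w_1\equiv1$. In round $t=1,\dots,M$, build a hierarchy from the distribution proportional to $w_t$, call its loads $\load_t$, and set
\[
w_{t+1}(v)=w_t(v)\bigl(1+\load_t(v)/M\bigr).
\]
The weights are rationals with polynomially many bits. In each round the expected total weight grows by a factor of at most $1+\gamma/M$, so $\E[w_{M+1}(v)]\le ne^\gamma$. Since $1+z\ge2^z$ on $[0,1]$, the average $\frac1M\sum_t\load_t(v)$ is at most $\log_2w_{M+1}(v)$. By Jensen's inequality its expectation is at most $\log_2n+2\gamma$. Let $p$ be the distribution of a uniformly random round.
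\end{proof}

From now on we use this hierarchy. Lemma~\ref{lem:levels}(c) still holds, since it holds for each $p$.

\paragraph{Dead Objects.}
Let $X(v)$ consist of the clusters containing $v$, the routes containing $v$, and the starting vertices of these routes. Given $F$, the objects in $X=\bigcup_{v\in F}X(v)$ are \emph{dead}. All other clusters, routes and vertices, and all edges, are \emph{alive}. Thus failed vertices are dead, but a dead vertex need not have failed.

We have $|X(v)|\le k\nu\omega+2\,\load(v)$. By Lemma~\ref{lem:load} and Markov's inequality, there is an integer $K=\Otilde(fn^{2/k})$ such that each fixed $F$ with $|F|\le f$ satisfies
\begin{equation}\label{eq:good}
\sum_{v\in F}|X(v)|<K
\end{equation}
with probability at least $1/2$. \emph{Until Section~\ref{sec:construction} we assume \eqref{eq:good}, so that $|X|<K$.}

A site $q$ \emph{holds} a vertex $a$ if $a\in T(\hat q)$ and the route from $a$ to $\hat q$ is alive. So $q$ holds every alive terminal of $\hat q$, and $\{a\}$ holds $a$ whenever $a\notin F$.

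\subsubsection{Bridges, Exits and Entrances}

A \emph{bridge} is an edge or a cluster. The \emph{ends} of an edge are its endpoints, and its scale is the least power of two that is at least its length. The \emph{ends} of a cluster $B$ are the vertices of level greater than $\level(B)$ that are joined to $B$ by an edge with $\ell\le\scale(B)$.

\begin{observation}\label{ob:bridge}
Let $B$ be a bridge of scale $h$.
\begin{enumerate}[label=(\alph*),nosep]
\item If $B$ is alive and each of $u,v\notin F$ is an end or a vertex of $B$, then $\dist_{G\setminus F}(u,v)\le18kh$.
\item If $u,v$ are ends of $B$ of level at most $j$, and $H\ge h$ is a scale, then $\dist_{G_{j,H}}(u,v)\le18k$.
\end{enumerate}
\end{observation}
\begin{proof}
Join $u$ to $v$ by at most two edges with $\ell\le h$ and, if $B$ is a cluster, a path inside $B$ of length at most $12k$ in $G_{\level(B),h}$. For (a), this walk avoids $F$ and has length at most $(12k+2)h$. For (b), each of the two edges has length at most $3$ in $G_{j,H}$ by Lemma~\ref{lem:levels}(b), so monotonicity gives the bound $12k+6$.
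\end{proof}

\paragraph{Exits.}
An \emph{exit} of a site $q$ is a triple $(R,B,a)$, where $R$ is the route from some $b\in T(q)$ to $\hat q$, and $B$ is a bridge with ends $b$ and $a$ (possibly equal) such that $\level(a)\ge\level(q)$. We regard it as a $3$-element set. Its \emph{type} is the pair $(\level(a),\scale(B))$. For each type, $q$ \emph{stores} a kernel of its exits of that type, given by Lemma~\ref{lem:kernel} with parameter $K$. An exit $(R,B,a)$ is \emph{redundant for $q$} if its core does not contain $a$.

\paragraph{Entrances.}
An \emph{entrance} of a vertex $a$ at scale $H$ is a triple $(R,B,a)$ with $\scale(B)\le H$ that is a redundant exit for some site of scale at most $H$. For each $H$, the vertex $a$ \emph{stores} a kernel of these entrances.

\medskip
Exits and entrances do not depend on $F$. Given $F$, call $(R,B,a)$ \emph{open} if $R$ and $B$ are alive.

\begin{lemma}\label{lem:substitute}
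Let $(R,B,a)$ be an open exit of a site $q$.
\begin{enumerate}[label=(\alph*),nosep]
\item If it is not redundant for $q$, then $q$ stores an open exit of the same type that ends at $a$.
\item If it is redundant for $q$, and $S$ is a cluster with $a\in T(S)$ and $\scale(S)\ge\max\{\scale(q),\scale(B)\}$, then $q$ stores an open exit $(R',B',a')$ of the same type such that $S$ holds $a'$.
\item If it is an entrance of $a$ at scale $H$, then $a$ stores an open entrance at scale $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a) and (c), apply Lemma~\ref{lem:kernel}(b) to $X\setminus\{a\}$, which is disjoint from $\{R,B,a\}$.

For (b), the core is contained in $\{R,B\}$, so Lemma~\ref{lem:kernel}(b) applies to $X$ itself. We get a stored exit $(R',B',a')$ of the same type with all three elements alive. Let $b,b'\in T(q)$ be the starting vertices of $R,R'$, and let $j,H$ be the level and scale of $S$. Then $\level(a')=j\ge\level(q)$. In $G_{j,H}$, go from the center of $S$ to $a$, then to $b$, to $b'$ and to $a'$. By Observation~\ref{ob:bridge}(b) and monotonicity, this takes length at most
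\[
6k+18k+12k+18k=54k.
\]
Hence $a'$ is an alive terminal of $\hat S$, and $S$ holds it.
\end{proof}

\subsection{The Query Graph}

The \emph{nodes} of the query graph $Q$ are the dead clusters and the singletons $\{a\}$ of dead vertices $a\notin F$. There are fewer than $K$ of them. A node $q$ has length $2r(q)$, where $r(q)=360k^2\scale(q)$. There are two types of \emph{links}.
\begin{description}
\item[Type 1.] If a node $q$ stores an open exit $(R,B,a)$ and a node $q'$ holds $a$, link $q$ and $q'$ with length $18k\cdot\scale(B)$.
\item[Type 2.] If $\{a\}$ is a node, $S$ is a dead cluster with $a\in T(S)$, and $a$ stores an open entrance at scale $\scale(S)$, link $\{a\}$ and $S$ with length $0$.
\end{description}

\begin{lemma}\label{lem:lower}
If the nodes $q,q'$ hold the vertices $u,u'$, then $\dist_{G\setminus F}(u,u')\le\dist_Q(q,q')$.
\end{lemma}
\begin{proof}
Let $c(q)$ be the center of $\hat q$. By \eqref{eq:route}, a vertex held by $q$ is within distance $r(q)$ of $c(q)$ in $G\setminus F$. It therefore suffices to show that each link of length $\lambda$ between nodes $q_1,q_2$ satisfies
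\[
\dist_{G\setminus F}(c(q_1),c(q_2))\le r(q_1)+\lambda+r(q_2),
\]
and to sum this along a shortest path of $Q$.

For a link of type 1, follow $R$ backwards, cross $B$ by Observation~\ref{ob:bridge}(a), and follow the alive route of $a$.

For a link of type 2, let $H=\scale(S)$. The open entrance $(R,B,a)$ is redundant for some site of scale at most $H$. By Lemma~\ref{lem:substitute}(b), that site has an open exit $(R',B',a')$ of the same type such that $S$ holds $a'$. From $a$, cross $B$, follow $R$, follow $R'$ backwards, cross $B'$, and follow the route from $a'$ to $\hat S$. This walk avoids $F$ and has length at most $(2\cdot18k+3\cdot108k^2)H\le r(S)$.
\end{proof}

For a dead cluster $S$ and $a\in T(S)\setminus F$, define $\node(a,S)=\{a\}$ if $a$ is dead, and $\node(a,S)=S$ otherwise. In both cases this is a node that holds $a$ and has $a$ as a terminal.

\begin{lemma}\label{lem:link}
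Let $S_a,S_b$ be dead clusters, and let $a\in T(S_a)\setminus F$ and $b\in T(S_b)\setminus F$ be ends of an alive bridge $B$. Suppose that $\level(b)\le\level(a)$ and $\max\{\scale(S_b),\scale(B)\}\le\scale(S_a)$. Then $Q$ has a walk from $\node(b,S_b)$ to $\node(a,S_a)$ with total link length at most $18k\cdot\scale(B)$ and with no inner node other than $S_a$.
\end{lemma}
\begin{proof}
Let $q=\node(b,S_b)$ and let $R$ be the route from $b$ to $\hat q$. Then $(R,B,a)$ is an open exit of $q$. If it is not redundant for $q$, Lemma~\ref{lem:substitute}(a) gives a type-1 link from $q$ to $\node(a,S_a)$. If it is redundant, Lemma~\ref{lem:substitute}(b) gives a type-1 link from $q$ to $S_a$, which suffices when $a$ is alive. When $a$ is dead, note that $(R,B,a)$ is an entrance of $a$ at scale $\scale(S_a)$. So Lemma~\ref{lem:substitute}(c) gives a type-2 link from $S_a$ to $\{a\}$.
\end{proof}

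\subsection{The Query Algorithm}

\paragraph{The Proxy Lists.}
For each vertex $z$ and each ordered pair of clusters $(S,S')$ containing $z$, the vertex $z$ stores a \emph{proxy list}. It consists of $f+1$ ends of $S$ that lie in $T(S')$, or of all such ends if there are fewer.

\paragraph{The Algorithm.}
Assume $x,y\notin F$ and $x\ne y$, as the other cases are trivial. Let $\mathcal H$ be the set of home clusters of $x$ and of $y$, over all levels and scales. Each $z\in\{x,y\}$ has the following \emph{portals}, which are nodes with a cost.
\begin{itemize}
\item For each dead $S'\in\mathcal H$ with $z\in T(S')$, the node $\node(z,S')$ at cost $0$.
\item For each alive $S\in\mathcal H$ and dead $S'\in\mathcal H$ that both contain $z$, the node $\node(w,S')$ at cost $18k\cdot\scale(S)$. Here $w$ is the first vertex outside $F$ in the proxy list of $(S,S')$. If there is none, the pair gives no portal.
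\end{itemize}
The answer $d$ is the minimum of the following candidates, or $\infty$ if there are none:
\begin{itemize}[nosep]
\item $18k\cdot\scale(S)$, for each alive $S\in\mathcal H$ containing both $x$ and $y$;
\item $\lambda+\dist_Q(q,q')+\lambda'$, for each portal $q$ of $x$ at cost $\lambda$ and portal $q'$ of $y$ at cost $\lambda'$.
\end{itemize}

\subsubsection{Lower Bounding the Solution}

By Observation~\ref{ob:bridge}(a), candidates of the first kind are at least $\dist_{G\setminus F}(x,y)$. By the same observation, a portal of $z$ at cost $\lambda$ holds a vertex within distance $\lambda$ of $z$ in $G\setminus F$. Lemma~\ref{lem:lower} now gives $d\ge\dist_{G\setminus F}(x,y)$.

\subsubsection{Upper Bounding the Solution}

\begin{lemma}\label{lem:upper}
Let $P$ be a shortest $x$-$y$ path in $G\setminus F$. If the event of Lemma~\ref{lem:levels}(c) holds for $P$, then $d\le1512k^3\ell(P)$.
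\end{lemma}
\begin{proof}
\emph{Pieces.} An \emph{$i$-piece} is a maximal subpath of $P$ whose vertices have level at most $i$. Pieces of different levels count as different. A piece $\sigma$ \emph{touches} the edges of $P$ that have an endpoint in $\sigma$. Let $h_\sigma$ be the least power of two that is at least their total length. Distinct $i$-pieces touch disjoint sets of edges, so
\begin{equation}\label{eq:pieces}
\sum_\sigma h_\sigma\le2k\,\ell(P).
\end{equation}
An $i$-piece $\sigma$ has length at most $1+2p_i(\sigma)\le3$ in $G_{i,h_\sigma}$. So in that graph it lies inside the home cluster of each of its vertices. Let $S_\sigma$ be one of these clusters, chosen from $\mathcal H$ if $\sigma$ contains $x$ or $y$. Call $\sigma$ \emph{clean} if $S_\sigma$ is alive.

\medskip\noindent
\emph{Stops and gaps.} A \emph{stop} is a vertex of $P$ that lies in no clean piece. For a stop $a$, let $\sigma_a$ be the $\level(a)$-piece containing it, and let $S_a=S_{\sigma_a}$. Then $S_a$ is dead and $a\in T(S_a)$.

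A \emph{gap} is a maximal subpath of $P$ without stops. We claim that every gap is a clean piece. Take a vertex of highest level in the gap and a clean piece $\sigma$ containing it. Then $\sigma$ contains the gap by its maximality, and it contains nothing more because it has no stop.

If a stop $a$ is next to a gap $\sigma$, then $\level(a)$ exceeds the level of $\sigma$. Hence $a$ is an end of $S_\sigma$, and $\sigma\subseteq\sigma_a$.

If there is no stop, then $P$ is a clean piece, and a candidate of the first kind gives $d\le36k\,\ell(P)$. So assume that there is a stop.

\medskip\noindent
\emph{Between consecutive stops.} Let $a,b$ be consecutive stops, named so that $\level(b)\le\level(a)$. They are ends of an alive bridge $B$, namely the edge $ab$ of $P$, or $S_\sigma$ for the gap $\sigma$ between them. No vertex between them has level above $\level(a)$, so $\sigma_a$ contains the subpath from $a$ to $b$ and therefore also $\sigma_b$. Thus $\scale(B)$ and $\scale(S_b)$ are at most $\scale(S_a)$, and Lemma~\ref{lem:link} joins $\node(b,S_b)$ to $\node(a,S_a)$.

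\medskip\noindent
\emph{At the endpoints.} If $x$ is a stop, then $\node(x,S_x)$ is a portal of $x$ at cost $0$. Otherwise $x$ lies in a gap $\sigma$, followed by the first stop $a$. Since $x\in\sigma\subseteq\sigma_a$, both $S_\sigma$ and $S_a$ belong to $\mathcal H$ and contain $x$. The proxy list of $(S_\sigma,S_a)$ contains $a$ or has $f+1$ entries, so it contains a vertex outside $F$. Hence $x$ has a portal $\node(w,S_a)$ at cost $18kh_\sigma$, where $w\in T(S_a)\setminus F$ is an end of $S_\sigma$. Lemma~\ref{lem:link}, with $b=w$, $S_b=S_a$ and $B=S_\sigma$, joins this portal to $\node(a,S_a)$. The same argument applies to $y$.

\medskip\noindent
\emph{The total length.} We have built a walk in $Q$ from a portal of $x$ to a portal of $y$. Its bridges come from gaps and from edges between adjacent stops. These account for disjoint sets of edges of $P$, so their scales sum to at most $2\ell(P)$. Each bridge contributes at most $18k$ times its scale to the links, and at most that much again to the portal costs. This gives at most $72k\,\ell(P)$.

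Now shorten the walk to a simple path. Each of its nodes is a singleton, of length $0$, or a cluster $S_\sigma$, of length $720k^2h_\sigma$. By \eqref{eq:pieces}, the node lengths sum to at most $1440k^3\ell(P)$.
\end{proof}

\subsection{Oracle Construction and the Update Algorithm}\label{sec:construction}

The oracle consists of $\lceil11\log_2n\rceil$ independent copies of the following structure. All objects have names of $O(\log n)$ bits, and all sets are kept in search trees.
\begin{itemize}
\item For each site $q$, a \emph{record}. It contains the level, scale and hub of $q$, and its stored exits with their types. With each stored exit $(R,B,a)$ it lists the hubs that have $a$ as a terminal. The record of a singleton $\{a\}$ also contains the stored entrances of $a$ and the names of the clusters containing $a$.
\item For each vertex $z$, its \emph{query data}. These are its level, its proxy lists, and the names, levels and scales of the clusters containing it, with its home clusters marked.
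\item For each vertex $v$, the set $X(v)$ if $|X(v)|<K$, and a flag otherwise.
\end{itemize}
There are polynomially many exits, so the construction takes polynomial time.

\paragraph{Space.}
The exits of a site $q$ use at most $|T(q)|$ different routes, and all entrances of $a$ contain $a$. By Lemma~\ref{lem:kernel}(a), the record of $q$ therefore has
\begin{equation}\label{eq:record}
\Otilde\bigl(1+n^{1/k}\min\{K^3,\,K^2|T(q)|\}\bigr)
\end{equation}
bits. There are $\Otilde(n^{1+1/k})$ sites, and $\sum_q|T(q)|\le\mu n$. So the records take $\Otilde(K^2n^{1+2/k})=\Otilde(f^2n^{1+6/k})$ bits. The other two items take $\Otilde(fn^{2/k})$ bits per vertex.

\paragraph{Update Time.}
Given $F$, select the first copy that satisfies \eqref{eq:good}. If there is none, answer $\infty$ to all queries. Otherwise form $X$, and build $Q$ from the records of its nodes. For type 1, test each of the $\Otilde(K^3)$ stored exits of each node against every node. For type 2, scan at most $K^2$ entrances for each pair of nodes. Keep only the shortest link between any two nodes, and compute all distances in $Q$. The total time is $\Otilde(K^5)=\Otilde(f^5n^{10/k})$.

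\paragraph{Query Time.}
Since $|\mathcal H|\le2k\nu=\Otilde(1)$, a query scans $\Otilde(1)$ proxy lists and looks up $\Otilde(1)$ distances in $Q$. This takes $\Otilde(f)$ time.

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:oracle}}

We have shown the resource bounds, and that the answer is never too small. For the upper bound, fix $(x,y,F)$ with $x$ and $y$ connected in $G\setminus F$, and fix a shortest path $P$ between them. The probability that no copy satisfies \eqref{eq:good} is at most $n^{-11}$. The probability that the event of Lemma~\ref{lem:levels}(c) fails for $P$ in some copy is at most $\lceil11\log_2n\rceil\cdot kn^{-18}\le n^{-11}$. If neither happens, Lemma~\ref{lem:upper} applies to the selected copy. This proves Theorem~\ref{thm:main}.

For Theorem~\ref{thm:oracle}, transform the lengths as in the preliminaries, and apply Theorem~\ref{thm:main} with the parameter $k'=\min\{\lceil10k\rceil,\lceil\log_2n\rceil\}$. Then $k'=O(k)$ and $n^{10/k'}=O(n^{1/k})$. \qed

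\section{Vertex-Failure Approximate Distance Labeling Schemes}

\begin{proof}[Proof of Theorem~\ref{thm:label}]
An update reads only the sets $X(v)$ for $v\in F$ and the records of the nodes of $Q$. A query additionally reads only the query data of $x$ and $y$. So let the label of $v$ contain its name, its original length, and the following for each copy:
\begin{itemize}[nosep]
\item the query data of $v$;
\item a flag if $|X(v)|\ge K$, and otherwise the set $X(v)$, the records of the clusters in $X(v)$, and the records of the singletons of the vertices in $X(v)$.
\end{itemize}
The labels of $F\cup\{x,y\}$ suffice to run the update and the query, with the same guarantee.

The set $X(v)$ contains $\Otilde(n^{1/k})$ clusters, and by \eqref{eq:record} each has a record of $\Otilde(n^{1/k}K^3)$ bits. When it is stored, it contains fewer than $K$ vertices, each with a singleton record of $\Otilde(n^{1/k}K^2)$ bits. Hence a label has $\Otilde(n^{2/k}K^3)=\Otilde(f^3n^{8/k})$ bits. Replacing $k$ by $k'$ as above completes the proof.
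\end{proof}

\end{document}
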